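\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
Huh determined the homology classes of the irreducible surfaces in $\Pp^2 \times \Pp^2$, and asked whether the same classes are represented by smooth surfaces. We show that infinitely many of them are not: the middle coefficient of the class of a smooth connected surface is bounded in terms of the two other coefficients, when these are nonzero. The bound is asymptotically optimal up to a factor $4/3$. In the other direction, we prove that the exceptions have density zero, and that the class of any irreducible surface has a positive multiple represented by a smooth connected surface.
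\end{abstract}
\title{Smooth surfaces in the product of two projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The homology class of a subvariety retains some information on its geometry. Irreducibility imposes inequalities on the class, and smoothness may impose further conditions. Hartshorne asked which classes on a given smooth projective variety are represented by smooth irreducible subvarieties \cite[Question~1.3]{Har}.

The class of a surface $S$ in $\Pp^2 \times \Pp^2$ over the complex numbers is given by three integers
\[
[S] = a\cdot[\Pp^2 \times \Pp^0] + b\cdot[\Pp^1 \times \Pp^1] + c\cdot[\Pp^0 \times \Pp^2],
\]
and we call $(a,b,c)$ the \emph{type} of $S$. Thus $a$ and $c$ are the degrees of the two projections. Huh proved in \cite[Theorem~1]{Huh} that the types of the irreducible surfaces are $(1,0,0)$, $(0,0,1)$, and the triples of nonnegative integers such that $b>0$ and $b^2 \geq ac$. He raised the question whether this list remains the same when the surfaces are required to be smooth \cite[after Remark~17]{Huh}.

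We show that it does not. When $a$ and $c$ are positive, the type of a smooth connected surface satisfies
\[
b < \tfrac{4}{3}\,(\sqrt{a}+1)^2(\sqrt{c}+1)^2.
\]
So only finitely many of the values of $b$ allowed by Huh's theorem occur, once $a$ and $c$ are fixed. The value $b=(a+1)(c+1)$ always occurs. On the other hand, Huh's list is correct for almost all classes: there is a smooth connected surface of type $(a,b,c)$ whenever $a,c \geq 10^6$ and
\[
(a^{1/2}+4a^{1/4})(c^{1/2}+4c^{1/4}) \leq b \leq \tfrac{1}{16}\,(ac)^{2/3}.
\]

For instance $(1,b,1)$ is the type of an irreducible surface for every $b \geq 1$, and of a smooth one only for $b \leq 5$. But for any $b \geq 2$, all sufficiently large multiples of $(1,b,1)$ are types of smooth connected surfaces. Our results answer Hartshorne's question for surfaces in $\Pp^2 \times \Pp^2$ up to multiples, and integrally outside a set of classes of density zero. They do not give the exact list of types (see Remark~\ref{rem:open}).

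Much of the literature on smoothing concerns the subgroup generated by the classes of smooth subvarieties; see \cite{Kle,KV} for positive results, and \cite{HRT,BD} for obstructions. This gives no information in our situation, since the homology of $\Pp^2 \times \Pp^2$ is generated by products of linear spaces. The classes of irreducible, possibly singular, subvarieties of products of projective spaces are studied in \cite{Deb,Huh,HHMWW}. The work closest to our inequality is that of Gross \cite{Gro}, on the classes of smooth surfaces in the Grassmannian of lines in $\Pp^3$.

The inequality is obtained by comparing the Chern classes of the normal bundle of $S$. The second Chern class is the self-intersection $b^2+2ac$. It is controlled by the first Chern class, which measures the ramification of the two projections. This ramification is in turn limited by the position of the fibres, viewed as finite subsets of the plane. For the existence statement, we use degeneracy loci of morphisms between sums of line bundles. Their classes are signed sums of squares, and the three coefficients can be adjusted separately.

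After fixing the notation in \S\ref{sect:notation}, we construct smooth surfaces in \S\ref{sect:det}, and obtain the existence statement (Theorem~\ref{th:existence}). In \S\ref{sect:chern} we bound the second Chern class of the normal bundle. The first Chern class is estimated in \S\ref{sect:proj}, where the inequality is proved (Theorem~\ref{th:bound}). Consequences and examples are collected in \S\ref{sect:applications}.

\medskip
\noindent\textbf{Acknowledgements.} The use of degeneracy loci to produce smooth representatives goes back to Kleiman \cite{Kle}. Filling a range of numerical invariants by means of sums of squares is a device used for space curves by Gruson and Peskine \cite{GP}. The idea of playing the self-intersection formula against bounds for the genus, and against the positivity of the normal bundle, is taken from Ellingsrud and Peskine \cite{EP}; see also \cite{Gro}.

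\section{Notation}
\label{sect:notation}

\subsection{Types}
We work over the field of complex numbers. We write $P=\Pp^2 \times \Pp^2$, and let $h_1,h_2$ be the pull-backs of the class of a line along the two projections. The \emph{type} of a surface $S \subset P$ is the triple $(a,b,c)$ of intersection numbers
\[
a = h_1^2 \cdot [S], \quad b = h_1h_2 \cdot [S], \quad c = h_2^2 \cdot [S].
\]
Equivalently $[S]=ah_2^2+bh_1h_2+ch_1^2$ in the torsion-free group $H^4(P,\Zz)$.

\begin{definition}
A triple $(a,b,c)$ of nonnegative integers is \emph{admissible} if $b>0$ and $b^2 \geq ac$. It is \emph{smooth} if it is the type of a smooth connected closed surface in $P$.
\end{definition}

Exchanging the factors of $P$, we see that $(a,b,c)$ is smooth if and only if $(c,b,a)$ is smooth.

\subsection{The normal bundle}
\label{sect:normal}
Let $S \subset P$ be a smooth connected closed surface of type $(a,b,c)$. We denote by $p_1,p_2 \colon S \to \Pp^2$ the projections, by $A,B$ the restrictions of $h_1,h_2$ to $S$, and put $H=A+B$. Thus $A$ and $B$ are nef, $H$ is ample, and
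\[
A^2=a, \quad A \cdot B=b, \quad B^2=c.
\]
Let $K$ be the canonical class of $S$, and $e$ its topological Euler characteristic. The normal bundle $N$ of $S$ is a quotient of $T_P|_S$, hence is globally generated. In particular the class
\[
D=c_1(N)=K+3H
\]
is nef. We write
\[
d_1=D \cdot A, \quad d_2 = D \cdot B.
\]
The self-intersection formula \cite[Corollary~6.3]{Ful} gives
\begin{equation}
\label{eq:self}
c_2(N)=[S]^2=b^2+2ac.
\end{equation}
Since $c_2(T_P|_S)=3a+9b+3c$, the Whitney formula for $T_P|_S$ yields
\begin{equation}
\label{eq:whitney}
b^2+2ac = 3a+9b+3c+3K\cdot H + K^2 - e.
\end{equation}

\section{Determinantal surfaces}
\label{sect:det}

\subsection{The construction}

\begin{proposition}
\label{prop:det}
Let $(x_i,y_i,\varepsilon_i)$ be a finite family, where $x_i,y_i$ are nonnegative integers and $\varepsilon_i = \pm 1$. Assume that $k=\sum x_i$ and $l=\sum y_i$ are positive, and define $a,b,c$ by
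\[
2a = k^2+\sum \varepsilon_i x_i^2, \qquad b = kl+\sum \varepsilon_i x_iy_i, \qquad 2c = l^2+\sum \varepsilon_i y_i^2.
\]
If the triple $(a,b,c)$ is nonzero, then it is smooth.
\end{proposition}
\begin{proof}
Adding terms of the form $(0,0,\pm 1)$, we may assume that the sign $+1$ appears $r$ times and the sign $-1$ appears $r+1$ times, for some $r \geq 1$. Let $M_i=x_ih_2+y_ih_1$ and $M=\sum M_i = kh_2+lh_1$. Consider the vector bundles on $P$
\[
E=\bigoplus_{\varepsilon_i=1} \Oc(-M-M_i), \qquad F=\bigoplus_{\varepsilon_i=-1} \Oc(-M+M_i).
\]
They have ranks $r$ and $r+1$, and isomorphic determinants. The bundle $E^\vee \otimes F$ is a sum of line bundles $\Oc(M_i+M_j)$, hence is globally generated. Therefore the evaluation morphism from $P \times \Hom(E,F)$ to the total space of $E^\vee \otimes F$ is smooth.

In that total space, the locus of maps of rank $\leq r-2$ is empty or has codimension six. Away from this locus, the subscheme defined by the maximal minors is smooth of codimension two. Let $\varphi \in \Hom(E,F)$ be general, and let $S \subset P$ be defined by its maximal minors. Since $\dim P=4$, the map $\varphi$ has rank $\geq r-1$ everywhere. By generic smoothness, the scheme $S$ is empty or smooth of pure dimension two. The Hilbert--Burch theorem \cite[Theorem~20.15]{Eis} provides an exact sequence
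\[
0 \to E \xrightarrow{\varphi} F \to \Ic_S \to 0.
\]
Thus $[S]=\ch_2(\Oc_S)=\ch_2(E)-\ch_2(F)$, so that
\[
2[S] = \sum_{\varepsilon_i=1}(M+M_i)^2 - \sum_{\varepsilon_i=-1}(M-M_i)^2 = M^2+\sum \varepsilon_i M_i^2.
\]
It follows that $S$ has type $(a,b,c)$, and in particular is nonempty.

By the K\"unneth formula, the group $H^1$ vanishes for every line bundle on $P$, and the group $H^2$ vanishes for every line bundle whose two degrees are negative. Hence $H^1(P,F)=0$ and $H^2(P,E)=0$. We deduce that $H^1(P,\Ic_S)=0$, so that $S$ is connected.
\end{proof}

\begin{example}
\label{ex:basic}
The following triples are smooth.
\begin{enumerate}[(i)]
\item \label{ex:squares} The triple $(k^2,kl,l^2)$, for $k,l \geq 1$. Use the family $(k,0,1),(0,l,1)$.

\item \label{ex:max} The triple $(a,(a+1)(c+1),c)$, for $a,c \geq 1$. Use the family
\[
(a,0,-1),\ (1,0,-1),\ (0,c,-1),\ (0,1,-1).
\]

\item \label{ex:zero} The triple $(0,b,c)$, for $b \geq 1$ and $c \geq 0$. This is the type of a general divisor of bidegree $(c,b)$ in $\Pp^1 \times \Pp^2 \subset P$. Such a divisor is smooth. It is connected because it is ample when $c>0$, and is the product of $\Pp^1$ with a plane curve when $c=0$.
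\end{enumerate}
\end{example}

\subsection{Sums of squares}
By Lagrange's theorem, an integer $r \geq 0$ is the sum of the squares of four nonnegative integers $z_1,\dots,z_4$. By the Cauchy--Schwarz inequality, we then have
\begin{equation}
\label{eq:lagrange}
z_1+\dots+z_4 \leq 2\sqrt{r}.
\end{equation}

\begin{lemma}
\label{lemm:five}
Any integer $t \geq 0$ is the sum of the squares of five nonnegative integers, whose sum is at most $t^{1/2}+3t^{1/4}$.
\end{lemma}
\begin{proof}
Let $u=\lfloor t^{1/2} \rfloor$. Then $0 \leq t-u^2 \leq 2u \leq 2t^{1/2}$, and we apply \eqref{eq:lagrange} with $r=t-u^2$.
\end{proof}

\begin{proposition}
\label{prop:kl}
Let $a,b,c,k,l$ be positive integers such that
\[
5k^{3/2} \leq a \leq k^2-5k^{3/2}, \qquad 5l^{3/2} \leq c \leq l^2-5l^{3/2}, \qquad 0 \leq b-kl \leq \min(k,l).
\]
Then the triple $(a,b,c)$ is smooth.
\end{proposition}
\begin{proof}
We construct a family as in Proposition~\ref{prop:det}. Let $r=b-kl$, and write $r=z_1^2+\dots+z_4^2$ with $z_i \geq 0$. We start with the four terms $(z_i,z_i,1)$.

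Let $t=2a-k^2-r$. The assumption on $a$ means that $|2a-k^2| \leq k^2-10k^{3/2}$, and in particular $k \geq 100$. Since $0 \leq r \leq k$, we have $|t| \leq (k-5\sqrt{k})^2$. By Lemma~\ref{lemm:five}, we may write $t=\varepsilon(u_1^2+\dots+u_5^2)$ with $\varepsilon=\pm 1$ and $u_j \geq 0$, in such a way that
\[
u_1+\dots+u_5 \leq (k-5\sqrt{k})+3\sqrt{k}.
\]
In view of \eqref{eq:lagrange}, the integer $n=k-\sum z_i-\sum u_j$ is nonnegative. It is even, because modulo two
\[
\sum z_i+\sum u_j \equiv r+t = 2a-k^2 \equiv k.
\]
We add to the family the five terms $(u_j,0,\varepsilon)$, together with $n/2$ copies of each of the terms $(1,0,1)$ and $(1,0,-1)$. We now have
\[
\sum x_i=k, \qquad \sum \varepsilon_i x_i^2=r+t=2a-k^2.
\]
In the same way, adding terms whose first entry is zero, we achieve that $\sum y_i=l$ and $\sum \varepsilon_iy_i^2=2c-l^2$. Only the first four terms contribute to $\sum \varepsilon_ix_iy_i$, which thus equals $r=b-kl$. We conclude using Proposition~\ref{prop:det}.
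\end{proof}

\subsection{The existence theorem}

\begin{lemma}
\label{lemm:interval}
Let $a \geq 10^6$, and assume that $a^{1/2}+3a^{1/4} \leq k \leq a^{2/3}/3$. Then
\[
5k^{3/2} \leq a \leq k^2-5k^{3/2}.
\]
\end{lemma}
\begin{proof}
The first inequality holds because $3^{3/2}>5$. The function $k \mapsto k^{3/2}(\sqrt{k}-5)$ is increasing for $k \geq 25$, so to prove the second inequality we may assume that $k=s^2+3s$, where $s=a^{1/4} \geq 30$. Then $k^2 \geq a+6s^3$, while $5k^{3/2} \leq 5(11/10)^{3/2}s^3 \leq 6s^3$.
\end{proof}

\begin{theorem}
\label{th:existence}
Let $a,b,c$ be integers such that $a,c \geq 10^6$ and
\[
(a^{1/2}+4a^{1/4})(c^{1/2}+4c^{1/4}) \leq b \leq \tfrac{1}{16}\,(ac)^{2/3}.
\]
Then $\Pp^2 \times \Pp^2$ contains a smooth connected closed surface of type $(a,b,c)$.
\end{theorem}
\begin{proof}
Consider the real interval $I_a=[a^{1/2}+4a^{1/4},\ a^{2/3}/4]$, and define $I_c$ similarly. These intervals are nonempty, since they contain $2a^{1/2}$ and $2c^{1/2}$ respectively. By the assumption on $b$, we may write $b=\kappa\lambda$ with $\kappa \in I_a$ and $\lambda \in I_c$. Exchanging $a$ and $c$ if necessary, we assume that $\kappa \leq \lambda$.

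Let $k=\lfloor \kappa \rfloor$ and $l=\lfloor b/k \rfloor$. Then $l \geq \lfloor \lambda \rfloor \geq k$, hence $0 \leq b-kl<k=\min(k,l)$. In addition
\[
\kappa-1 \leq k \leq \kappa, \qquad \lambda-1 \leq l \leq \lambda\kappa/k \leq 4\lambda/3.
\]
Therefore Lemma~\ref{lemm:interval} applies to the pairs $(a,k)$ and $(c,l)$, and the theorem follows from Proposition~\ref{prop:kl}.
\end{proof}

\section{The second Chern class}
\label{sect:chern}
In this section and the next one, we fix a smooth connected closed surface $S \subset P$ of type $(a,b,c)$ with $a,c \geq 1$, and use the notation of \S\ref{sect:normal}. The Hodge index theorem gives $b^2 \geq ac$, so that $b>0$. The morphisms $p_1,p_2$ are generically finite, and their ramification divisors have classes $K+3A=D-3B$ and $K+3B=D-3A$. Intersecting these effective divisors with $A$ and $B$ respectively, we obtain
\begin{equation}
\label{eq:lower}
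d_1 \geq 3b, \qquad d_2 \geq 3b.
\end{equation}

The following lemma is the two-dimensional case of the so-called reverse Khovanskii--Teissier inequality (see \cite{LX}).
\begin{lemma}
\label{lemm:hodge}
We have $b\cdot D^2 \leq 2d_1d_2$.
\end{lemma}
\begin{proof}
We may assume that $\delta=D^2$ is positive. The classes $A_0=A-(d_1/\delta)D$ and $B_0=B-(d_2/\delta)D$ belong to the orthogonal of $D$, on which the intersection form is negative semidefinite. As $A^2$ and $B^2$ are nonnegative, we have $-A_0^2 \leq d_1^2/\delta$ and $-B_0^2 \leq d_2^2/\delta$. Thus $A_0 \cdot B_0 \leq d_1d_2/\delta$ by the Cauchy--Schwarz inequality, and
\[
b=d_1d_2/\delta+A_0 \cdot B_0 \leq 2d_1d_2/\delta. \qedhere
\]
\end{proof}

\begin{lemma}
\label{lemm:MY}
We have $K^2 \leq 3e$ or $K^2 \leq e$.
\end{lemma}
\begin{proof}
This holds for any smooth connected projective surface. Since blowing up a point decreases $K^2$ and increases $e$, it suffices to consider minimal surfaces. For those of general type, the first inequality is the theorem of Miyaoka and Yau \cite{Miy,Yau}. In Kodaira dimension zero or one we have $K^2=0$ and $e \geq 0$. For rational surfaces we have $K^2 \leq 9$ and $e \geq 3$. For a $\Pp^1$-bundle over a curve of genus $q \geq 1$, we have $K^2=8(1-q) \leq 4(1-q)=e$.
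\end{proof}

\begin{proposition}
\label{prop:c2}
We have $3b(b^2+2ac) \leq 4d_1d_2$.
\end{proposition}
\begin{proof}
Since $K \cdot H=d_1+d_2-3H^2$ and $H^2=a+2b+c$, the formula \eqref{eq:whitney} reads
\[
b^2+2ac = 3(d_1+d_2)-6a-9b-6c+K^2-e.
\]
Assume that $K^2 \leq e$. Then $b^2+2ac \leq 3(d_1+d_2)-9b$. This is at most $d_1d_2/b$, because $(d_1-3b)(d_2-3b) \geq 0$ by \eqref{eq:lower}, and the statement follows.

Otherwise $K^2 \leq 3e$ by Lemma~\ref{lemm:MY}, so that
\[
K^2-e \leq \tfrac{2}{3}K^2 = \tfrac{2}{3}D^2-4(d_1+d_2)+6(a+2b+c).
\]
Using \eqref{eq:lower}, we obtain
\[
b^2+2ac \leq \tfrac{2}{3}D^2-(d_1+d_2)+3b \leq \tfrac{2}{3}D^2,
\]
and we conclude with Lemma~\ref{lemm:hodge}.
\end{proof}

We will need a second bound, of the kind used in \cite{EP}.
\begin{lemma}
\label{lemm:quotient}
Let $G$ be a divisor on $S$. If there is a nonzero morphism $N \to \Oc_S(G)$, then $b^2+2ac \leq G \cdot D$.
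\end{lemma}
\begin{proof}
The image of the morphism is of the form $\Ic_W(M)$, where $W$ is a finite subscheme of $S$, and $M$ is a divisor such that $G-M$ is effective. Its kernel is reflexive of rank one, hence is the line bundle $\Oc_S(D-M)$. Therefore
\[
c_2(N)=M \cdot (D-M)+\length W.
\]
The sheaf $\Ic_W(M)$ is globally generated, being a quotient of $N$. So it has two nonzero sections whose divisors have no common component. The intersection of these divisors contains $W$, whence $\length W \leq M^2$. As $D$ is nef, we obtain $c_2(N) \leq M \cdot D \leq G \cdot D$, and we conclude with \eqref{eq:self}.
\end{proof}

\section{The ramification of the projections}
\label{sect:proj}

\subsection{The generic fibre}
Let $\Omega$ be an algebraic closure of the function field of $\Pp^2$. The geometric generic fibre of $p_1$ is a set $Z \subset \Pp^2(\Omega)$ consisting of $a$ distinct points. Since $S$ is irreducible, the Galois group of $\Omega$ over the function field acts transitively on $Z$.

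Let $L \subset \Pp^2$ be a general line, and $C=p_1^{-1}L \subset L \times \Pp^2$. Then $C$ is a smooth curve by Bertini's theorem, and the morphism $\pi \colon C \to L$ is finite of degree $a$. We have $B \cdot C=b$, and by adjunction
\begin{equation}
\label{eq:adjunction}
\deg \omega_C=(K+A) \cdot A=d_1-3b-2a.
\end{equation}

The next lemma is a form of Castelnuovo's argument for bounding the genus of a curve.
\begin{lemma}
\label{lemm:conditions}
Let $t \geq 0$ be an integer. If the points of $Z$ impose independent conditions on the forms of degree $t$, then $d_1 \leq (2t+3)b$.
\end{lemma}
\begin{proof}
By assumption the morphism $H^0(\Pp^2,\Oc(t)) \otimes \Oc_{\Pp^2} \to p_{1*}\Oc_S(tB)$ is surjective on a dense open subset of $\Pp^2$, over which we may assume that $p_1$ is finite. As the general line $L$ meets this subset, the vector bundle $V=\pi_*\Oc_C(tB)$ on $L$ is generically generated by its global sections. Its degree is thus nonnegative. By the Riemann--Roch theorem and \eqref{eq:adjunction}, we have
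\[
\deg V=\chi(\Oc_C(tB))-a=tb-\tfrac{1}{2}\deg \omega_C-a=tb-\tfrac{1}{2}(d_1-3b). \qedhere
\]
\end{proof}

Any $a$ distinct points of the plane impose independent conditions on the forms of degree $a-1$. Applying the lemma to both projections, we obtain
\begin{equation}
\label{eq:crude}
d_1 \leq (2a+1)b, \qquad d_2 \leq (2c+1)b.
\end{equation}
Together with Proposition~\ref{prop:c2}, this already bounds $b$ in terms of $a$ and $c$. We now gain asymptotically a factor two in each of these inequalities.

\begin{lemma}
\label{lemm:noncollinear}
If $Z$ is not contained in a line, then $d_1 \leq (a+3)b$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a line containing $s \geq 1$ points of $Z$. Some element of the Galois group maps a point of $Z \cap \Lambda$ to a point of $Z - \Lambda$. It maps $\Lambda$ to a different line, which also contains $s$ points of $Z$. Thus $2s-1 \leq a$.

Letting $t=\lfloor a/2 \rfloor$, we see that $Z$ has at most $2t+1$ points, and that no $t+2$ of them are collinear. By \cite[Proposition~1]{EGH}, such a set imposes independent conditions on the forms of degree $t$. The statement follows from Lemma~\ref{lemm:conditions}.
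\end{proof}

\subsection{Collinear fibres}

\begin{lemma}
\label{lemm:collinear}
If $a \geq 2$ and $Z$ is contained in a line, then
\[
d_1\big((2a+1)b-d_1\big) \geq a(a-1)(b^2-d_2).
\]
\end{lemma}
\begin{proof}
The line containing $Z$ is unique, hence is defined over the function field of $\Pp^2$. Let $X_i$ and $Y_i$ be the coordinates on the two factors of $P$. Clearing denominators, we see that $S$ lies on a hypersurface $T$ with equation
\[
f_0(X)Y_0+f_1(X)Y_1+f_2(X)Y_2=0,
\]
where $f_0,f_1,f_2$ are forms of some degree $m$ without common factor. These forms have finitely many common zeroes, and $T$ is a $\Pp^1$-bundle over the complement of this finite set. In particular $T$ is smooth at the generic point of $S$. The differential of its equation is thus a nonzero morphism $N \to \Oc_S(mA+B)$, and Lemma~\ref{lemm:quotient} gives
\begin{equation}
\label{eq:m1}
b^2 \leq md_1+d_2.
\end{equation}

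The general line $L$ avoids the common zeroes of the forms $f_i$. Therefore the surface $R=T \cap (L \times \Pp^2)$ is a $\Pp^1$-bundle over $L$, and it contains $C$. Its Picard group is generated by the restrictions $\alpha,\beta$ of $h_1,h_2$, and
\[
\alpha^2=0, \quad \alpha \cdot \beta=1, \quad \beta^2=m, \quad K_R=(m-2)\alpha-2\beta.
\]
Since $C \cdot \alpha=a$ and $C \cdot \beta=b$, the curve $C$ has class $(b-am)\alpha+a\beta$. By adjunction on $R$,
\[
\deg \omega_C=(m-2+b-am)a+(a-2)b.
\]
Comparing with \eqref{eq:adjunction}, we obtain
\[
(2a+1)b-d_1=a(a-1)m.
\]
It remains to multiply this equality by $d_1$, and to use \eqref{eq:m1}.
\end{proof}

\subsection{The bound}

\begin{proposition}
\label{prop:d1}
If $b \geq (a+1)(c+1)$, then $d_1 \leq (\sqrt{a}+1)^2\, b$.
\end{proposition}
\begin{proof}
When $a=1$ this follows from \eqref{eq:crude}. When $Z$ is not contained in a line it follows from Lemma~\ref{lemm:noncollinear}, since $a+3 \leq (\sqrt{a}+1)^2$. So we may assume that Lemma~\ref{lemm:collinear} applies. Let $\xi=d_1/b$. By \eqref{eq:crude} and the assumption on $b$, we have $ad_2 \leq a(2c+1)b \leq 2b^2$. Therefore
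\[
\xi(2a+1-\xi) \geq a(a-1)-2(a-1).
\]
It follows that
\[
\big(\xi-a-\tfrac{1}{2}\big)^2 \leq \big(a+\tfrac{1}{2}\big)^2-a(a-1)+2(a-1)<4a,
\]
whence $\xi<a+\frac{1}{2}+2\sqrt{a}<(\sqrt{a}+1)^2$.
\end{proof}

\begin{theorem}
\label{th:bound}
Let $(a,b,c)$ be the type of a smooth connected closed surface in $\Pp^2 \times \Pp^2$. If $a$ and $c$ are positive, then
\[
b<\tfrac{4}{3}\,(\sqrt{a}+1)^2(\sqrt{c}+1)^2.
\]
\end{theorem}
\begin{proof}
We may assume that $b \geq (a+1)(c+1)$. Applying Proposition~\ref{prop:c2}, and then Proposition~\ref{prop:d1} to both projections, we obtain
\[
3b^3<4d_1d_2 \leq 4(\sqrt{a}+1)^2(\sqrt{c}+1)^2\,b^2. \qedhere
\]
\end{proof}

In view of Example~\ref{ex:basic}~\eqref{ex:max}, we deduce:
\begin{corollary}
\label{cor:max}
For $a,c \geq 1$, there is a largest integer $b$ such that $(a,b,c)$ is smooth. It satisfies
\[
(a+1)(c+1) \leq b<\tfrac{4}{3}\,(\sqrt{a}+1)^2(\sqrt{c}+1)^2.
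\]
\end{corollary}

\section{Applications to smooth representability}
\label{sect:applications}
By the theorem of Huh recalled in the introduction, the types of the irreducible surfaces in $P$ are the admissible triples, together with the two triples $(1,0,0)$ and $(0,0,1)$, which are visibly smooth. We now compare admissible triples with smooth ones.

\begin{corollary}
\label{cor:multiples}
Every admissible triple $(a,b,c)$ has a smooth positive multiple. If $b^2>ac$, then $(na,nb,nc)$ is smooth for all sufficiently large integers $n$.
\end{corollary}
\begin{proof}
If $ac=0$, every positive multiple is smooth by Example~\ref{ex:basic}~\eqref{ex:zero}. If $b^2=ac$, then $a \cdot (a,b,c)=(a^2,ab,b^2)$ is smooth by Example~\ref{ex:basic}~\eqref{ex:squares}. Assume that $b^2>ac>0$. For the pair $(na,nc)$, the lower bound in Theorem~\ref{th:existence} is $n\sqrt{ac}+O(n^{3/4})$, and the upper bound is $n^{4/3}(ac)^{2/3}/16$. The integer $nb$ lies between the two when $n$ is large.
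\end{proof}

The number of admissible triples with entries at most $n$ has order of magnitude $n^3$. So the next statement shows that the exceptions have density zero.
\begin{corollary}
\label{cor:density}
Let $\nu(n)$ be the number of admissible triples with entries at most $n$ which are not smooth. There are constants $\gamma,\gamma'>0$ such that, for all large $n$,
\[
\gamma\, n^2\log n \leq \nu(n) \leq \gamma'\, n^{11/4}.
\]
\end{corollary}
\begin{proof}
Recall that the number of pairs of positive integers $(a,c)$ such that $ac \leq x$ is asymptotic to $x\log x$.

Let $a,c \geq 1$. Since $(\sqrt{a}+1)^2 \leq 4a$ and $(\sqrt{c}+1)^2 \leq 4c$, the admissible triple $(a,b,c)$ is not smooth when $b \geq 22ac$, by Theorem~\ref{th:bound}. Counting the triples such that $1 \leq ac \leq n/44$ and $n/2 \leq b \leq n$ gives the lower bound.

An admissible triple which is not smooth violates one of the assumptions of Theorem~\ref{th:existence}. Among the triples with entries at most $n$, those such that $\min(a,c)<10^6$ are $O(n^2)$ in number. For each pair $(a,c)$, there are $O(n^{3/4})$ integers $b$ such that
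\[
\sqrt{ac} \leq b<(a^{1/2}+4a^{1/4})(c^{1/2}+4c^{1/4}),
\]
and this accounts for $O(n^{11/4})$ triples. Finally if $b>(ac)^{2/3}/16$, then $ac<64n^{3/2}$, and this accounts for $O(n^{5/2}\log n)$ triples.
\end{proof}

\begin{example}[Cremona transformations]
\label{ex:cremona}
For $b \geq 1$, the triple $(1,b,1)$ is smooth if and only if $b \leq 5$.

Indeed, let $S$ be a smooth connected surface of this type. Then $p_1$ is birational, so that $S$ is rational and $e=12-K^2$. By \eqref{eq:lower} and \eqref{eq:crude} we have $d_1=d_2=3b$, whence $K \cdot H=-6$. The formula \eqref{eq:whitney} becomes $2K^2=b^2-9b+26$. The Hodge index inequality $K^2 \cdot H^2 \leq 36$ then reads
\[
(b-1)(b-2)(b-5) \leq 0,
\]
so that $b \leq 5$.

Conversely, the values $b=1$ and $b=4$ are given by Example~\ref{ex:basic}. For $b=2$ and $b=3$, we apply Proposition~\ref{prop:det} to the families
\[
(1,1,-1),\ (1,1,-1) \qquad \text{and} \qquad (1,1,-1),\ (1,0,-1),\ (0,1,-1).
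\]
For $b=5$, let $S$ be a smooth cubic surface, and $p_1,p_2 \colon S \to \Pp^2$ the contractions of the two halves of a double-six. If $E_1,\dots,E_6$ are the curves contracted by $p_1$, then $B=5A-2\sum E_i$. The morphism $p_2$ embeds each $E_i$ as a conic. Thus $p_2$ is a closed embedding on every fibre of $p_1$, and $(p_1,p_2)$ embeds $S$ as a surface of type $(1,5,1)$.
\end{example}

\begin{example}[Double planes]
\label{ex:double}
There are also infinitely many exceptions satisfying $b^2=ac$: the triple $(2,2t,2t^2)$ is not smooth, for any integer $t \geq 1$.

Indeed on a smooth connected surface $S$ of this type, the class $B$ is numerically equivalent to $tA$ by the Hodge index theorem. Thus $A$ is ample, and $p_1$ is a double cover, branched along a smooth curve of some even degree $2d$. We have $K=(d-3)A$ and $e=4d^2-6d+6$. The formula \eqref{eq:whitney} becomes $12t^2=6t^2+6dt-2d^2$, that is
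\[
3t^2-3dt+d^2=0.
\]
This is impossible, since the left-hand side is a positive definite form in $(t,d)$.
\end{example}

\begin{remark}
\label{rem:open}
Theorem~\ref{th:existence} says nothing when $a$ or $c$ is small, when $b$ is very close to $\sqrt{ac}$, or when $b$ exceeds $(ac)^{2/3}/16$. Each of these ranges contains both smooth triples and admissible triples which are not smooth, by Examples~\ref{ex:basic}, \ref{ex:cremona} and \ref{ex:double}. We have not determined the smooth triples in these ranges. In particular, we do not know whether the factor $4/3$ in Corollary~\ref{cor:max} can be replaced by $1$.
\end{remark}

\end{document}
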